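\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BH}{\mathrm{BH}}

\title{Bures--Hall Ensemble: Spectral Densities and Average Entropies from Independent Gamma Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary derivation of the exact level densities and the average Havrda--Charv\'at--Tsallis (HCT) entropy that Sarkar and Kumar obtained for the Bures--Hall ensemble. Ensemble averages are written as expectations over independent gamma variables, weighted by $\prod_{j<k}(x_k-x_j)/(x_k+x_j)$. One partial fraction expansion shows that the mean of this product is its value at the shape parameters. The same expansion gives the level densities, with and without the trace constraint, and no Laplace inversion is needed. The average HCT entropy follows by shifting one shape parameter at a time, and is a single sum of explicit products. The weights in this sum add up to one. This yields the closed formulae for the average von Neumann entropy and the average purity in a few lines, without correlation kernels or difference equations.
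\end{abstract}

\section{Introduction}
\label{SecInt}

A mixed state of an $n$-level quantum system is described by a density matrix, and questions about typical states require a probability measure on such matrices~\cite{BZ2006}. The two standard choices come from the Hilbert--Schmidt distance and the Bures distance. Both belong to families obtained by tracing out an environment of dimension $m\ge n$~\cite{ZS2001,OSZ2010,SK2019}. In the Hilbert--Schmidt case the eigenvalues interact through a squared Vandermonde determinant, so that Laguerre polynomials are available. The Bures--Hall case is harder because the interaction is divided by the product of all pairwise sums of eigenvalues.

Hall~\cite{Hall1998} found the joint probability density (jpd) of eigenvalues for the Bures measure. Sommers and \.Zyczkowski computed its normalization and studied the spectrum for $m=n$~\cite{SZ2003,SZ2004}. Forrester and Kieburg~\cite{FK2016} expressed the correlation functions of the unrestricted trace ensemble through the Meijer G-kernels of the Cauchy two-matrix model. The main result of Sarkar and Kumar~\cite{SK2019} is an exact level density for the unrestricted and fixed trace ensembles, together with a finite sum for the average Havrda--Charv\'at--Tsallis (HCT) entropy. Their proof combines Schur's Pfaffian identity~\cite{Schur1911}, de Bruijn's theorem~\cite{Bruijn1955}, its extension by Kieburg~\cite{Kieburg2012} and a Pfaffian expansion from~\cite{Okada2017}. They then invert a Laplace transform and integrate the resulting special functions.

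Sarkar and Kumar also conjectured closed formulae for the average von Neumann entropy and the average purity, of which we know three proofs. Wei~\cite{Wei2020} integrated the Meijer G-function density of~\cite{FK2016}. Wei, Huang and Wei~\cite{WHW2026} derived a recurrence for the spectral moments from Christoffel--Darboux formulae for Cauchy--Laguerre biorthogonal polynomials. Huang, Wei, Wei and Forrester~\cite{HWWF2026} avoided kernels by linearizing the B-Toda equation for a Pfaffian tau function and solving second order difference equations in the dimension.

Here we derive the results of~\cite{SK2019} and the two closed formulae directly from the jpd, over the whole range of parameters. The argument rests on a partial fraction expansion and on the fact that a sum of independent gamma variables is independent of their ratios. The entropies are reached without the level density and without Pfaffians, which serve only to put the answers in the form of~\cite{SK2019}.

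Several ingredients have precedents. Giraud~\cite{Giraud2007} computed Hilbert--Schmidt purity moments by replacing one Vandermonde determinant with its diagonal term and shifting exponents. Sohail and Wei~\cite{SW2026} used shifted normalization integrals for the Bogoliubov--Kubo--Mori ensemble, and proposed rederiving the other known mean entropies from the jpd alone. The integral~\eqref{mean} below is evaluated for consecutive exponents in~\cite{FK2016,SK2019} and for arithmetic progressions in~\cite{FL2018}. The Pfaffian evaluation in~\cite{SK2019} works for arbitrary exponents, so we do not regard this integral as new. The rational identity~\eqref{sumrule} is also classical: with shift $-1$ it is the recurrence satisfied by the product formula for shifted tableaux~\cite{Schur1911,Thrall1952}. Our contribution is to show that these identities, which we prove in full, can replace the machinery described above.

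Section~\ref{SecU} introduces the gamma variables and treats the unrestricted trace ensemble. Section~\ref{SecF} imposes the trace constraint, section~\ref{SecE} deals with the entropies, and section~\ref{SecS} contains closing remarks. Three short appendices complete the proofs.

\section{Unrestricted trace Bures--Hall ensemble}
\label{SecU}

Let $n\ge1$ and let $\alpha>-1$ be real. The unrestricted trace ensemble is defined by the jpd
\begin{equation}
\label{jpd}
\mathcal P(\lambda_1,\dots,\lambda_n)=C\prod_{j<k}\frac{(\lambda_k-\lambda_j)^2}{\lambda_k+\lambda_j}\prod_{j=1}^n\lambda_j^{\alpha}e^{-\lambda_j},\qquad \lambda_j>0,
\end{equation}
and $\langle\,\cdot\,\rangle$ denotes the corresponding average. We set
\begin{equation}
m=n+\alpha+\tfrac12,\qquad a_j=j+\alpha,\qquad d=a_1+\dots+a_n=mn-\tfrac12n^2 .
\end{equation}
In the physical setting $m$ is the dimension of the environment, but it need not be an integer here.

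For a list $x=(x_1,\dots,x_n)$ of positive numbers, define
\begin{equation}
W(x)=\prod_{j<k}g(x_j,x_k),\qquad g(u,v)=\frac{v-u}{v+u},
\end{equation}
where an empty product is $1$. The function $W$ is bounded and antisymmetric, and it depends only on the ratios of the $x_j$. To treat both parities together, put $N=n$ for even $n$ and $N=n+1$ for odd $n$. In the odd case we append the entry $x_{n+1}=\infty$, with $g(u,\infty)=1=-g(\infty,u)$. This does not change $W$.

A gamma variable of shape $b>0$ has density $y^{b-1}e^{-y}/\Gamma(b)$ on $y>0$. We use the following textbook fact, which comes from substituting $y_j=tu_j$, $\sum_j u_j=1$, in the joint density.
\begin{quote}
(G) Let $Y_1,\dots,Y_p$ be independent gamma variables of shapes $b_1,\dots,b_p$. Their sum is a gamma variable of shape $s=\sum_j b_j$ and is independent of the vector of proportions $Y_j/\sum_lY_l$. For $p\ge2$ the $j$th proportion has the beta distribution with parameters $(b_j,s-b_j)$, whose mean is $b_j/s$.
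\end{quote}

Two properties of $W$ are proved in appendix~\ref{AppW}. The first is its partial fraction expansion in any one variable $x_j$,
\begin{equation}
\label{expand}
W(x)=\sum_{k\le N,\;k\ne j}\epsilon_{jk}\,g(x_k,x_j)\,W(x^{(j,k)}),\qquad \epsilon_{jk}=(-1)^{j+k}\sgn(k-j),
\end{equation}
where $x^{(j,k)}$ is the list without its $j$th and $k$th entries. The second follows from it by induction: for independent gamma variables of arbitrary shapes $b_1,\dots,b_n>0$,
\begin{equation}
\label{mean}
\EE\,W(Y_1,\dots,Y_n)=W(b_1,\dots,b_n).
\end{equation}

From now on $X_1,\dots,X_n$ are independent gamma variables of shapes $a_1,\dots,a_n$, and $T=X_1+\dots+X_n$. By Vandermonde's formula,
\begin{equation}
\label{detform}
\mathcal P(\lambda)=C\,W(\lambda)\det[F_j(\lambda_k)]_{j,k=1}^n,\qquad F_j(\lambda)=\lambda^{a_j-1}e^{-\lambda}.
\end{equation}
Integrate this against a bounded symmetric function $\phi$. Since $W$ is antisymmetric, each of the $n!$ terms of the determinant contributes as much as the diagonal term $\prod_jF_j(\lambda_j)$. That term is $\prod_j\Gamma(a_j)$ times the density of $X$. Fixing the constant by $\phi=1$ and~\eqref{mean}, we obtain
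\begin{equation}
\label{rep}
\langle\phi\rangle=\frac{\EE[\phi(X)W(X)]}{W(a)},\qquad C^{-1}=n!\,W(a)\prod_{j=1}^n\Gamma(a_j).
\end{equation}

We next recall the notation in which~\cite{SK2019} states the spectral densities. Put $c_j=\Gamma(a_j)$ for $j\le n$. For odd $n$ put also $c_{n+1}=1$, $F_{n+1}=0$ and $a_{n+1}=X_{n+1}=\infty$. Define an antisymmetric $N\times N$ matrix $H$ and functions $G_k$ by
\begin{equation}
H_{jk}=c_jc_k\,g(a_j,a_k)\quad(j\ne k),\qquad G_k(\lambda)=c_k\,\EE\,g(X_k,\lambda).
\end{equation}
Thus $G_{n+1}=-1$. For $k\le n$ we have $\EE(\lambda+X_k)^{-1}=\int_0^\infty e^{-\lambda s}(1+s)^{-a_k}\dd s$, so that
\begin{equation}
G_k(\lambda)=\Gamma(a_k)\left[2\lambda e^{\lambda}\mathrm{E}_{a_k}(\lambda)-1\right],\qquad \mathrm{E}_b(\lambda)=\int_1^\infty e^{-\lambda t}t^{-b}\,\dd t .
\end{equation}
For $j=1$, equation~\eqref{expand} is the first-row recursion that defines a Pfaffian, starting from the value $1$ for the empty matrix. Hence $W(x)=\Pf[g(x_j,x_k)]_{j,k=1}^N$ with zero diagonal, which is Schur's identity. If $H^{(j,k)}$ is $H$ without rows and columns $j$ and $k$, this identity and~\eqref{rep} give
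\begin{equation}
\label{dict}
\Pf[H^{(j,k)}]=W(a^{(j,k)})\prod_{l\ne j,k}c_l,\qquad
\frac{W(a^{(j,k)})}{W(a)}=n!\,C\,c_jc_k\Pf[H^{(j,k)}].
\end{equation}

For $1\le r\le n$, the correlation function $R_r=\frac{n!}{(n-r)!}\int\mathcal P\,\dd\lambda_{r+1}\cdots\dd\lambda_n$ is
\begin{equation}
\label{Rr}
R_r(\lambda_1,\dots,\lambda_r)=(-1)^{r(r-1)/2}\,n!\,C\,
\Pf\begin{bmatrix}0&0&\mathbf F^{\mathsf T}\\ 0&\mathbf g&\mathbf G^{\mathsf T}\\ -\mathbf F&-\mathbf G&H\end{bmatrix},
\end{equation}
where $\mathbf F=[F_j(\lambda_k)]$ and $\mathbf G=[G_j(\lambda_k)]$ are $N\times r$ and $\mathbf g=[g(\lambda_j,\lambda_k)]$ is $r\times r$. This formula of~\cite{SK2019} is proved in appendix~\ref{AppR}. Nothing below depends on it.

To find the level density, apply~\eqref{rep} to $\phi=\sum_jh(\lambda_j,\sum_l\lambda_l)$ with $h$ bounded, and use~\eqref{expand} in the $j$th summand. The factor $W(X^{(j,k)})$ depends only on the ratios of the remaining variables, so by (G) it is independent of $(X_j,X_k,T)$. By~\eqref{mean} its mean is $W(a^{(j,k)})$. In view of~\eqref{dict},
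\begin{equation}
\label{linear}
\Big\langle\sum_{j=1}^nh\Big(\lambda_j,\sum_{l=1}^n\lambda_l\Big)\Big\rangle
=n!\,C\sum_{j=1}^n\;\sum_{k\le N,\;k\ne j}\epsilon_{jk}\Pf[H^{(j,k)}]\;c_jc_k\,\EE\big[h(X_j,T)\,g(X_k,X_j)\big].
\end{equation}
If $h$ depends only on its first argument, then $c_jc_k\,\EE[h(X_j)g(X_k,X_j)]=\int_0^\infty hF_jG_k\,\dd\lambda$, while the left side is $\int_0^\infty hR_1\,\dd\lambda$. Therefore
\begin{equation}
\label{R1}
R_1(\lambda)=n!\,C\sum_{1\le j<k\le N}(-1)^{j+k}\big[F_j(\lambda)G_k(\lambda)-F_k(\lambda)G_j(\lambda)\big]\Pf[H^{(j,k)}].
\end{equation}

\section{Fixed trace Bures--Hall ensemble}
\label{SecF}

The eigenvalues of a Bures--Hall density matrix have the jpd
\begin{equation}
\label{jpdF}
\mathcal P^{(F)}(\mu_1,\dots,\mu_n)=C^{(F)}\,\delta\Big(\sum_{j=1}^n\mu_j-1\Big)\prod_{j<k}\frac{(\mu_k-\mu_j)^2}{\mu_k+\mu_j}\prod_{j=1}^n\mu_j^\alpha,\qquad \mu_j>0,
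\end{equation}
with averages denoted by $\langle\,\cdot\,\rangle_\BH$. We use the standard substitution $\lambda=t\mu$, $t=\sum_l\lambda_l$. It factorizes the measure~\eqref{jpd} into $t^{d-1}e^{-t}\dd t$ and $C/C^{(F)}$ times the measure~\eqref{jpdF}. Hence $\mu$ is distributed as $\lambda/\sum_l\lambda_l$, and~\eqref{rep} becomes
\begin{equation}
\label{repF}
\langle\phi\rangle_\BH=\frac{\EE[\phi(X/T)W(X)]}{W(a)},\qquad C^{(F)}=\Gamma(d)\,C .
\end{equation}

For $n=1$ the only eigenvalue is $1$. For $n\ge2$ the level density is already contained in~\eqref{linear}: it suffices to take $h(x,t)$ to be a function of $x/t$. The remaining expectation is computed in appendix~\ref{AppF} by summing a geometric series. The result, for $0<\mu<1$, is
\begin{equation}
\label{R1F}
R_1^{(F)}(\mu)=n!\,C^{(F)}\sum_{1\le j<k\le N}(-1)^{j+k}\big[\Psi_{j,k}(\mu)-\Psi_{k,j}(\mu)\big]\Pf[H^{(j,k)}],
\end{equation}
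where $\Psi_{n+1,k}=0$ and, for $j\le n$ and $k\neq j$,
\begin{equation}
\label{Psi}
\Psi_{j,k}(\mu)=c_k\,\frac{\mu^{a_j-1}(1-\mu)^{d-a_j-1}}{\Gamma(d-a_j)}\times
\begin{cases}
2\mu\,{}_2F_1(d-a_j-a_k,1;d-a_j;1-\mu)-1,&k\le n,\\
-1,&k=n+1.
\end{cases}
\end{equation}
In~\cite{SK2019} the Gauss hypergeometric function appears as an incomplete beta function with a negative parameter. That form is recovered in~\eqref{PsiB}. The form~\eqref{Psi} needs no analytic continuation for any $\alpha>-1$.

\section{Entropy measures}
\label{SecE}

The HCT entropy of order $\omega>0$, $\omega\ne1$, the von Neumann entropy and the purity are
\begin{equation}
\mathcal S_\omega=\frac{1-\sum_j\mu_j^\omega}{\omega-1},\qquad
\mathcal S_1=-\sum_j\mu_j\ln\mu_j,\qquad
\mathcal S_P=\sum_j\mu_j^2 .
\end{equation}
The linear entropy is $\mathcal S_2=1-\mathcal S_P$. All their averages are determined by $M(\omega)=\langle\sum_j\mu_j^\omega\rangle_\BH$, which we compute from (G), \eqref{mean} and~\eqref{repF} alone.

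Multiplying a gamma density by $y^\omega$ raises its shape by $\omega$, up to a constant. With $e_j$ the $j$th unit vector, \eqref{mean} therefore gives
\begin{equation}
\label{shift}
\EE[Y_j^\omega\,W(Y)]=\frac{\Gamma(b_j+\omega)}{\Gamma(b_j)}\,W(b+\omega e_j).
\end{equation}
By (G) we have $\EE[X_j^\omega W(X)]=\EE[T^\omega]\,\EE[(X_j/T)^\omega W(X)]$ and $\EE[T^\omega]=\Gamma(d+\omega)/\Gamma(d)$. Inserting this and~\eqref{shift} in~\eqref{repF}, we find
\begin{equation}
\label{M}
M(\omega)=\sum_{j=1}^nw_j(\omega)\,\frac{\Gamma(a_j+\omega)\,\Gamma(d+1)}{\Gamma(a_j+1)\,\Gamma(d+\omega)},
\end{equation}
with weights, not necessarily positive,
\begin{equation}
\label{w}
w_j(\omega)=\frac{a_j\,W(a+\omega e_j)}{d\,W(a)}
=\frac{a_j}{d}\prod_{k\le n,\;k\ne j}\frac{(j-k+\omega)(a_j+a_k)}{(j-k)(a_j+a_k+\omega)} .
\end{equation}
This expresses the average HCT entropy $(1-M(\omega))/(\omega-1)$ through a sum of $n$ terms. Expanding $W(a+\omega e_j)$ by~\eqref{expand} and using~\eqref{dict} turns it into the double sum of~\cite{SK2019},
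\begin{equation}
\label{HCT}
\langle\mathcal S_\omega\rangle_\BH=\frac1{\omega-1}-\frac{n!\,C^{(F)}}{(\omega-1)\,\Gamma(d+\omega)}\sum_{1\le j<k\le N}(-1)^{j+k}(\eta_{j,k}-\eta_{k,j})\Pf[H^{(j,k)}].
\end{equation}
Here $\eta_{n+1,k}=0$, and $\eta_{j,k}=\Gamma(a_j+\omega)\,c_k\,g(a_k,a_j+\omega)$ for $j\le n$. Explicitly,
\begin{equation}
\eta_{j,k}=\frac{j-k+\omega}{j+k+2\alpha+\omega}\,\Gamma(a_j+\omega)\Gamma(a_k)\quad(k\le n),\qquad
\eta_{j,n+1}=-\Gamma(a_j+\omega).
\end{equation}

The closed formulae come from the fact that the weights add up to one. To see this, sum~\eqref{shift} over $j$ with exponent $1$. The sum of the $Y_j$ is independent of $W(Y)$, so
\[
\sum_{j=1}^nb_j\,W(b+e_j)=\EE\big[(Y_1+\dots+Y_n)\,W(Y)\big]=(b_1+\dots+b_n)\,W(b).
\]
Now choose $b=a/\omega$. Since $W$ is invariant under scaling, we get
\begin{equation}
\label{sumrule}
\sum_{j=1}^nw_j(\omega)=1\qquad\text{for all }\omega>0 .
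\end{equation}

The average von Neumann entropy is $-M'(1)$. Differentiation under the average is allowed because $\mu^\omega\ln\mu$ is bounded for $0<\mu\le1$ and $\omega\ge1/2$. Every gamma ratio in~\eqref{M} equals $1$ at $\omega=1$, and so, with $\psi=\Gamma'/\Gamma$,
\[
M'(1)=\sum_{j=1}^nw_j'(1)+\sum_{j=1}^nw_j(1)\big[\psi(a_j+1)-\psi(d+1)\big].
\]
The first sum vanishes by~\eqref{sumrule}. For $j<n$ the list $a+e_j$ has two equal entries, so $w_j(1)=0$, and then $w_n(1)=1$. As $a_n=m-1/2$, we conclude that
\begin{equation}
\label{vN}
\langle\mathcal S_1\rangle_\BH=\psi\big(mn-\tfrac12n^2+1\big)-\psi\big(m+\tfrac12\big).
\end{equation}
If we write the last term as $\sum_jw_j(1)\psi(a_j+1)$ and expand as for~\eqref{HCT}, we also recover the finite sum proved in~\cite{SK2019},
\begin{equation}
\langle\mathcal S_1\rangle_\BH=\psi(d+1)-\frac{n!\,C^{(F)}}{\Gamma(d+1)}\sum_{1\le j<k\le N}(-1)^{j+k}(\xi_{j,k}-\xi_{k,j})\Pf[H^{(j,k)}],
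\end{equation}
where $\xi_{j,k}=\psi(a_j+1)\,\eta_{j,k}|_{\omega=1}$ for $j\le n$ and $\xi_{n+1,k}=0$.

For the purity, a repeated entry in $a+2e_j$ gives $w_j(2)=0$ for $j\le n-2$. An analogous truncation occurs in the sums of~\cite{Wei2020}. Equations~\eqref{M} and~\eqref{sumrule} now give
\[
M(2)=\sum_{j=1}^nw_j(2)\,\frac{a_j+1}{d+1}=\frac{a_n+w_n(2)}{d+1}.
\]
The product~\eqref{w} telescopes. Using $a_1+a_n=2m-n$ and $d=n(2m-n)/2$, we have
\[
w_n(2)=\frac{a_n}{d}\cdot\frac{n(n+1)}2\cdot\frac{(a_1+a_n)(a_1+a_n+1)}{2a_n(2a_n+1)}=\frac{(n+1)(2m-n+1)}{4m},
\]
and therefore
\begin{equation}
\label{purity}
\langle\mathcal S_P\rangle_\BH=1-\langle\mathcal S_2\rangle_\BH=\frac{2m(2m+n)-(n^2-1)}{2m\,(2mn-n^2+2)} .
\end{equation}
Equations~\eqref{vN} and~\eqref{purity} are the formulae conjectured in~\cite{SK2019} and first proved in~\cite{Wei2020}.

As an illustration, take $n=m=2$. Then $a=(\frac12,\frac32)$, $d=2$ and
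\[
w_1(\omega)=\frac{1-\omega}{2(2+\omega)},\qquad w_2(\omega)=\frac{3(1+\omega)}{2(2+\omega)} .
\]
The weights add up to one, and~\eqref{M} gives $-M'(1)=2\ln2-\frac76$ and $M(2)=\frac78$, the values tabulated in~\cite{SK2019}.

\section{Summary and outlook}
\label{SecS}

We have represented Bures--Hall averages as weighted expectations over independent gamma variables. The expansion~\eqref{expand} reduced both level densities, \eqref{R1} and~\eqref{R1F}, to the single formula~\eqref{linear}. The mean value identity~\eqref{mean} gave the average HCT entropy, and the sum rule~\eqref{sumrule} gave the average von Neumann entropy and purity. The argument also explains why~\eqref{vN} is so short: the shapes $a_j$ are spaced by one, so only the largest can be raised by one without colliding with another.

The shift~\eqref{shift} can be applied to several variables at once, which expresses any joint moment of the power sums $\sum_j\mu_j^\omega$ as a finite sum of products. It would be interesting to see whether this leads to a manageable description of the higher cumulants of the entropies.

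\appendix
\numberwithin{equation}{section}

\section{Expansion and mean value of the product $W$}
\label{AppW}

By continuity it is enough to prove~\eqref{expand} when $x_1,\dots,x_N$ are finite and distinct. Fix $j$. We claim that
\begin{equation}
\label{pf}
\prod_{k\ne j}g(x_k,z)=\sum_{k\ne j}\frac{g(x_k,z)}{\prod_{l\ne j,k}g(x_l,x_k)} .
\end{equation}
Both sides are rational in $z$ and bounded at infinity, and their only poles are simple ones at the points $-x_k$. The residues agree because $g(x_l,-x_k)=1/g(x_l,x_k)$. The difference of the two sides is therefore constant. Each $g(x_k,z)$ equals $-1$ at $z=0$ and $1$ at $z=\infty$, and the number $N-1$ of factors is odd. So the difference takes opposite values at $0$ and $\infty$, and must be zero.

Let $x^{(j)}$ be the list without $x_j$. Moving one entry to the end of a list shows that
\[
W(x)=(-1)^{N-j}\,W(x^{(j)})\prod_{k\ne j}g(x_k,x_j),
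\]
\[
W(x^{(j)})=(-1)^{N-k}\sgn(k-j)\,W(x^{(j,k)})\prod_{l\ne j,k}g(x_l,x_k).
\]
Setting $z=x_j$ in~\eqref{pf} and multiplying by $(-1)^{N-j}W(x^{(j)})$ thus gives~\eqref{expand}.

For~\eqref{mean}, note that by (G), for $k\ne j$,
\begin{equation}
\label{pair}
\EE\,g(Y_k,Y_j)=2\,\EE\frac{Y_j}{Y_j+Y_k}-1=\frac{2b_j}{b_j+b_k}-1=g(b_k,b_j).
\end{equation}
The equality of the outer members is trivial for an appended entry $Y_k=b_k=\infty$. Now take expectations in~\eqref{expand} with $x=Y$ and $j=1$. In each term the two factors involve disjoint sets of variables and are independent. By~\eqref{pair} and induction on $N$, starting from the empty list, the result is the right side of~\eqref{expand} at $x=b$. This equals $W(b)$.

\section{Correlation functions of arbitrary order}
\label{AppR}

For an $r$-element set $J\subset\{1,\dots,n\}$, let $\mathbf F_J$ consist of the rows of $\mathbf F$ indexed by $J$. Let $\sigma_J$ be the sign of the permutation that moves $J$ to the front and preserves the order within $J$ and within its complement. Expand the determinant in~\eqref{detform} along its first $r$ columns and integrate over $\lambda_{r+1},\dots,\lambda_n$. As in~\eqref{rep}, the $(n-r)!$ terms of each complementary minor contribute equally, so
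\begin{equation}
\label{RrJ}
R_r=n!\,C\sum_J\sigma_J\det\mathbf F_J\;\Big(\prod_{l\notin J}c_l\Big)\,\EE\,W\big(\lambda_1,\dots,\lambda_r,(X_l)_{l\notin J}\big),
\end{equation}
where $l$ runs through $\{1,\dots,N\}\setminus J$ in increasing order. Write $W$ as a Pfaffian. Each term of a Pfaffian uses every index once, so by independence the expectation can be taken entry by entry. By~\eqref{pair} and $c_l\,\EE\,g(\lambda_k,X_l)=-G_l(\lambda_k)$, the last two factors in~\eqref{RrJ} multiply to $(-1)^r\Pf A_J$. Here $A_J$ is obtained from
\[
\begin{bmatrix}\mathbf g&\mathbf G^{\mathsf T}\\-\mathbf G&H\end{bmatrix}
\]
by deleting the rows and columns $J$ of the second block, and the sign comes from negating the first $r$ rows and columns.

In the Pfaffian in~\eqref{Rr}, every nonzero term pairs the first $r$ indices with such a set $J$ in the last block. Moving $J$ to the position just after the first block has sign $(-1)^{r^2}\sigma_J=(-1)^r\sigma_J$. The terms belonging to $J$ therefore sum to
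\[
(-1)^r\sigma_J\,\Pf\begin{bmatrix}0&\mathbf F_J^{\mathsf T}\\-\mathbf F_J&0\end{bmatrix}\Pf A_J
=(-1)^{r(r-1)/2}\,\sigma_J\det\mathbf F_J\;(-1)^r\Pf A_J .
\]
Summing over $J$ and comparing with~\eqref{RrJ} proves~\eqref{Rr}.

\section{Level density of the fixed trace ensemble}
\label{AppF}

Let $n\ge2$ and $j\le n$. By (G), $U=X_j/T$ has the beta distribution with parameters $(a_j,d-a_j)$, so that
\begin{equation}
\label{cond}
c_jc_k\,\EE[h(U)g(X_k,X_j)]
=\Gamma(d)\,c_k\int_0^1h(\mu)\,\frac{\mu^{a_j-1}(1-\mu)^{d-a_j-1}}{\Gamma(d-a_j)}\,\EE[g(X_k,X_j)\mid U=\mu]\,\dd\mu .
\end{equation}
For $k=n+1$ the conditional expectation is $-1$. For $k\le n$, $k\ne j$, we have
\[
g(X_k,X_j)=\frac{2U}{1-(1-U)V}-1,\qquad V=1-\frac{X_k}{T-X_j}.
\]
Apply (G) to the variables other than $X_j$. It shows that $V$ is independent of $U$ and has the beta moments $\EE V^p=(d-a_j-a_k)_p/(d-a_j)_p$, where $(b)_p=b(b+1)\cdots(b+p-1)$. This also holds for $n=2$, when $V=0$. Summing the geometric series gives
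\begin{equation}
\EE[g(X_k,X_j)\mid U=\mu]=2\mu\sum_{p=0}^\infty\frac{(d-a_j-a_k)_p}{(d-a_j)_p}(1-\mu)^p-1 .
\end{equation}
This series is the hypergeometric function in~\eqref{Psi}. Hence~\eqref{cond} equals $\Gamma(d)\int_0^1h\Psi_{j,k}\,\dd\mu$, and substitution in~\eqref{linear} proves~\eqref{R1F}.

To match the notation of~\cite{SK2019}, let $\mathrm B_\mu(p,q)=\int_0^\mu u^{p-1}(1-u)^{q-1}\dd u$. For $p,q>0$ one has the standard representation~\cite[equation 8.17.8]{DLMF}
\[
\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}-\mathrm B_\mu(p,q)=\mathrm B_{1-\mu}(q,p)=\frac{\mu^p(1-\mu)^q}{q}\,{}_2F_1(p+q,1;q+1;1-\mu),
\]
which extends to other parameters by analytic continuation. Put $\gamma=d-\alpha-1$, $p=1-a_k$ and $q=\gamma-j=d-a_j-1$. For $k\le n$, equation~\eqref{Psi} then reads
\begin{equation}
\label{PsiB}
\Psi_{j,k}(\mu)=\Gamma(a_k)\,\mu^{a_j-1}\left[\frac{2\mu^{a_k}\Gamma(1-a_k)}{\Gamma(1-a_k+\gamma-j)}
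-\frac{2\mu^{a_k}\mathrm B_\mu(1-a_k,\gamma-j)}{\Gamma(\gamma-j)}
-\frac{(1-\mu)^{\gamma-j}}{\Gamma(\gamma-j+1)}\right],
\end{equation}
understood as a limit at those $\alpha$ where individual terms are singular. This is the expression in~\cite{SK2019}.

\begin{thebibliography}{99}

\bibitem{BZ2006} Bengtsson I and \.Zyczkowski K 2006 {\it Geometry of Quantum States: An Introduction to Quantum Entanglement} (Cambridge: Cambridge University Press)

\bibitem{ZS2001} \.Zyczkowski K and Sommers H-J 2001 Induced measures in the space of mixed quantum states {\it J. Phys. A: Math. Gen.} {\bf 34} 7111

\bibitem{OSZ2010} Osipov V A, Sommers H-J and \.Zyczkowski K 2010 Random Bures mixed states and the distribution of their purity {\it J. Phys. A: Math. Theor.} {\bf 43} 055302

\bibitem{SK2019} Sarkar A and Kumar S 2019 Bures--Hall ensemble: spectral densities and average entropies {\it J. Phys. A: Math. Theor.} {\bf 52} 295203 (arXiv:1901.09587)

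\bibitem{Hall1998} Hall M J W 1998 Random quantum correlations and density operator distributions {\it Phys. Lett. A} {\bf 242} 123

\bibitem{SZ2003} Sommers H-J and \.Zyczkowski K 2003 Bures volume of the set of mixed quantum states {\it J. Phys. A: Math. Gen.} {\bf 36} 10083

\bibitem{SZ2004} Sommers H-J and \.Zyczkowski K 2004 Statistical properties of random density matrices {\it J. Phys. A: Math. Gen.} {\bf 37} 8457

\bibitem{FK2016} Forrester P J and Kieburg M 2016 Relating the Bures measure to the Cauchy two-matrix model {\it Commun. Math. Phys.} {\bf 342} 151

\bibitem{Schur1911} Schur I 1911 \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen {\it J. Reine Angew. Math.} {\bf 139} 155

\bibitem{Bruijn1955} de Bruijn N G 1955 On some multiple integrals involving determinants {\it J. Indian Math. Soc.} {\bf 19} 133

\bibitem{Kieburg2012} Kieburg M 2012 Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT {\it J. Phys. A: Math. Theor.} {\bf 45} 205203

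\bibitem{Okada2017} Okada S 2017 Pfaffian formulas and Schur Q-function identities {\it arXiv:1706.01029}

\bibitem{Wei2020} Wei L 2020 Proof of Sarkar--Kumar's conjectures on average entanglement entropies over the Bures--Hall ensemble {\it J. Phys. A: Math. Theor.} {\bf 53} 235203 (arXiv:2002.04085)

\bibitem{WHW2026} Wei L-F, Huang Y and Wei L 2026 Spectral moments of Bures--Hall ensemble and applications to entanglement entropy {\it arXiv:2602.00955}

\bibitem{HWWF2026} Huang Y, Wei L-F, Wei L and Forrester P J 2026 Difference equations of average entropies {\it arXiv:2608.27829}

\bibitem{Giraud2007} Giraud O 2007 Distribution of bipartite entanglement for random pure states {\it J. Phys. A: Math. Theor.} {\bf 40} 2793 (arXiv:quant-ph/0611285)

\bibitem{SW2026} Sohail and Wei L 2026 Average entropy of Bogoliubov--Kubo--Mori random state ensemble {\it arXiv:2606.17960}

\bibitem{FL2018} Forrester P J and Li S-H 2018 Fox H-kernel and $\theta$-deformation of the Cauchy two-matrix model and Bures ensemble {\it arXiv:1811.03183}

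\bibitem{Thrall1952} Thrall R M 1952 A combinatorial problem {\it Michigan Math. J.} {\bf 1} 81

\bibitem{DLMF} Olver F W J, Lozier D W, Boisvert R F and Clark C W (ed) 2010 {\it NIST Handbook of Mathematical Functions} (Cambridge: Cambridge University Press)

\end{thebibliography}
\end{document}
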